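\documentclass[reqno]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\epsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cu}{\operatorname{curl}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\ls}{\lesssim}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Global large solutions of non-resistive compressible MHD]
{Global large solutions and incompressible limit of the compressible non-isentropic magnetohydrodynamic equations with zero magnetic diffusivity in a strong field}
\author{Claude}
\date{Autonomous unpublished manuscript}

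\begin{abstract}
We consider the viscous compressible magnetohydrodynamic equations in $\R^3$ with neither magnetic diffusion nor heat conduction. For smooth localized ill-prepared data with arbitrarily large velocity and magnetic disturbance, we prove that the solution stays smooth for all time, provided that the background field is strong and the Mach number is at most comparable to the Alfv\'en number. The estimates are uniform in both numbers. As the field strength tends to infinity, the solution approaches a sum of damped linear waves, uniformly in time. For a fixed strong field, we justify the incompressible limit on the whole time axis, with entropy variations that do not vanish with the Mach number.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is a viscous, perfectly conducting gas which fills $\R^3$ and does not conduct heat. We show that at low Mach number a strong uniform magnetic field keeps the flow smooth for all time, however large the initial velocity is.

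For a polytropic ideal gas with Mach number $\ep$, the magnetohydrodynamic (MHD) equations are
\begin{equation}\label{mhd}
\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,\\
&\rho D_tu+\ep^{-2}\nabla p=(\cu H)\times H+\cA u,\\
&D_tp+\gamma p\dv u=\vartheta(\gamma-1)\ep^2\,\Psi:\nabla u,\\
&\partial_tH=\cu(u\times H),\qquad \dv H=0 .
\end{aligned}
\end{equation}
The unknowns are the density $\rho$, the velocity $u$, the pressure $p$ and the magnetic field $H$. We write $D_t=\partial_t+u\cdot\nabla$ and
\[
\Psi=\mu(\nabla u+\nabla u^\top)+\lambda(\dv u)I,\qquad
\cA u=\dv\Psi=\mu\Delta u+(\mu+\lambda)\nabla\dv u,
\]
with $\gamma>1$, $\mu>0$ and $2\mu+3\lambda>0$. The physical system has $\vartheta=1$. We also allow $\vartheta=0$, which includes isentropic flows.

Let $e=(0,0,1)$ and let $m$ be the strength of the background field, so that $1/m$ is the Alfv\'en number. We put
\[
p=1+\ep q,\qquad H=me+b,\qquad W=(q,u,b),\qquad \eta=\ep m .
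\]
The ratio of the Alfv\'en speed to the sound speed is $\eta/\sqrt\gamma$. There are two formal limits. If $\ep\to0$ with $m$ fixed, one expects the inhomogeneous incompressible system
\begin{equation}\label{inc}
\begin{aligned}
&\bar\rho(\partial_tv+v\cdot\nabla v)+\nabla\pi=\bar H\cdot\nabla\bar H+\mu\Delta v,
&&\partial_t\bar\rho+v\cdot\nabla\bar\rho=0,\\
&\partial_t\bar H+v\cdot\nabla\bar H=\bar H\cdot\nabla v,
&&\dv v=\dv\bar H=0 .
\end{aligned}
\end{equation}
If $m\to\infty$ as well, the large terms form the system $A_0\partial_tW+\mathbb LW=0$, where $A_0=\operatorname{diag}(\gamma^{-1},I,I)$ and
\[
\mathbb LW=\big(\ep^{-1}\dv u,\ \ep^{-1}\nabla q+m(\nabla b_3-\partial_3b),\ m(e\dv u-\partial_3u)\big).
\]
For almost every $\xi$ it has six plane waves $e^{i(x\cdot\xi-\omega_jt)}(q_j,u_j,b_j)$ with $\xi\cdot b_j=0$. The two Alfv\'en waves have $\omega=\pm m\xi_3$. The two fast and the two slow waves are given by
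\begin{equation}\label{disp}
(\ep\omega)^4-(\gamma+\eta^2)|\xi|^2(\ep\omega)^2+\gamma\eta^2|\xi|^2\xi_3^2=0 .
\end{equation}
Take the amplitudes orthonormal with respect to $A_0$, and let $\Pi_j(\xi)$ be the corresponding projections. The vector $(q_j,-u_j,b_j)$ belongs to $-\omega_j$, so orthogonality gives $|u_j|^2=1/2$. Averaging the viscosity over the oscillations leads to
\begin{equation}\label{W0}
\widehat{W^0}(t)=\sum_{j=1}^6e^{-i\omega_jt-d_jt}\,\Pi_j\widehat W(0),\qquad
d_j=\frac\mu2|\xi|^2+(\mu+\lambda)|\xi\cdot u_j|^2 .
\end{equation}
Our aim is to justify both limits for all times and for large data.

We recall what is known, starting with the singular limit. Klainerman and Majda \cite{KM} treated isentropic flows. M\'etivier and Schochet \cite{MS} treated the non-isentropic Euler equations with ill-prepared data, and Alazard \cite{Al} the heat-conducting Navier--Stokes equations. Jiang, Ju and Li \cite{JJL}, whose paper is our starting point, derived \eqref{inc} from the non-isentropic equations with zero magnetic diffusivity on a short time interval. Limits with two small parameters were studied, locally in time, by Cheng, Ju and Schochet \cite{CJS}. Fast oscillations are known to produce global large solutions for rotating fluids \cite{CDGG} and for barotropic fluids whose incompressible limit is global \cite{Da}. Those arguments use dissipation of all the unknowns. In \eqref{mhd} the entropy is not damped, and neither are the pressure-balanced magnetic disturbances that are constant along $e$.

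For the incompressible non-resistive equations, global small solutions near a uniform field were constructed by Lin, Xu and Zhang \cite{LXZ}, Xu and Zhang \cite{XZ}, and Abidi and Zhang \cite{AZ}. Classes of large solutions in a strong field were found by T.~Zhang \cite{Zh} in the plane and by F.~Jiang and S.~Jiang \cite{JJ} in a periodic box. For compressible fluids, small solutions are known in the plane \cite{WW,Zhu}, in a slab \cite{TW}, and on the torus with a Diophantine field \cite{WZ}. See \cite{LLWX,QSWX} for recent stability results, the second of which concerns the full system without heat conduction. In $\R^3$ even the small data problem is listed as open in \cite{WZ,QWXZ}. We know of no global result for large data.

Our hypotheses are
\begin{equation}\label{data}
\begin{gathered}
(\rho,W)|_{t=0}=(1+m^{-1}\varrho_0,\,W_0),\qquad W_0=(q_0,u_0,b_0),\qquad \dv b_0=0,\\
\|(1+|x|^2)^{3/2}(\varrho_0,W_0)\|_{H^7}\le R,\qquad 0<\ep m\le\Lambda .
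\end{gathered}
\end{equation}
The numbers $R$ and $\Lambda$ are arbitrary. We denote by $\cX(t)$ the flow map of $u$.

\begin{thm}\label{main}
For all $R,\Lambda>0$ there are $m_0$ and $C$, depending only on $R,\Lambda,\gamma,\mu,\lambda$, with the following property. If $m\ge m_0$, the problem \eqref{mhd}, \eqref{data} has a unique global solution with $(\rho-1,W)\in C([0,\infty);H^7)$ and $\nabla u\in L^2_{\rm loc}([0,\infty);H^7)$. For all $t\ge0$,
\begin{equation}\label{decay}
\|W(t)\|_{H^3}^2+\int_t^\infty\|\nabla u\|_{H^3}^2\,d\tau\le\frac C{\sqrt{1+t}},\qquad
\|\rho(t)-1\|_{H^3}\le\frac Cm .
\end{equation}
Moreover, uniformly with respect to $\ep$ and the data in \eqref{data},
\begin{equation}\label{strong}
\lim_{m\to\infty}\ \sup_{t\ge0}\big(\|W(t)-W^0(t)\|_{H^3}+\|\nabla\cX(t)-I\|_{L^\infty}\big)=0 .
\end{equation}
\end{thm}

\begin{thm}\label{limit}
Fix $m\ge m_0$. Let $(\rho^\ep,W^\ep)$ be the solutions for data satisfying \eqref{data}, and suppose that $(\varrho_0^\ep,u_0^\ep,b_0^\ep)\rightharpoonup(\varrho_0,u_0,b_0)$ in $H^7$ as $\ep\to0$. Then, for every ball $B\subset\R^3$,
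\[
u^\ep\to v\ \text{ in }L^2(0,\infty;H^3(B)),\qquad
H^\ep\to\bar H\ \text{ in }L^\infty(0,\infty;H^2(B)).
\]
Also $\rho^\ep\to\bar\rho$ locally uniformly and $q^\ep\to0$ in $L^2_{\rm loc}([0,\infty)\times\R^3)$. The limit is the unique solution of \eqref{inc} with $(\bar\rho-1,v,\bar H-me)\in L^\infty(0,\infty;H^3)$ and initial data
\[
\bar\rho_0=1+m^{-1}\varrho_0,\qquad \bar H_0=me+b_0,\qquad
\dv v_0=0,\qquad\cu(\bar\rho_0v_0)=\cu(\bar\rho_0u_0).
\]
\end{thm}

The Reynolds number of the data is unrestricted, and no relation is imposed between $\ep$ and $m$ beyond $\ep m\le\Lambda$. By \eqref{W0} and \eqref{strong}, the magnetic disturbance diffuses in the limit with a coefficient at least $\mu/2$, although the resistivity is zero.

The functions $(\rho,u/m,p,H/m)(t/m^2,x/m)$ solve \eqref{mhd} with background field $e$ and Mach number $\eta$. So Theorem \ref{main} includes the case of small data near a fixed equilibrium. This scaling does not reduce the theorem to that case, because it preserves the critical norm $\|u_0\|_{\dot H^{1/2}}$. Two limitations should be noted. The density contrast is at most of order $R/m$, although it is independent of $\ep$. Also, the proof gives no explicit value of $m_0$.

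The proof has two stages. On a bounded time interval we show that $W-W^0\to0$. The only resonances of positive measure are between Alfv\'en-type waves moving in the same direction, and these do not interact. Hence $W$ is small at some large time $T$.

The main difficulty is to continue beyond $T$ with a smallness threshold independent of $\ep$ and $m$. The decay \eqref{decay} does not make $\|\nabla u\|_{L^\infty}$ integrable in time. We therefore construct a displacement $\psi$ whose derivative along the field is close to the magnetic disturbance. Its gradient may grow like $t^{1/4}$ in $L^2$. The field decays like $t^{-1/4}$, and the two rates combine to keep $\nabla\psi$ small in $L^\infty$. We then measure the highest derivatives in the frame $(I-\nabla\psi)^{-1}$, which removes the terms that would require $\nabla u\in L^1_tL^\infty_x$.

Several tools come from earlier work. The acoustic functionals of Section 3 adapt \cite{MS,JJL}. The cross terms are of Kawashima's type \cite{Ka}, and the use of a negative norm follows \cite{GW}. The total pressure is used as a good unknown in \cite{WZ}, and coordinates along field lines in \cite{LXZ,XZ,AZ}. The correctors in Section 4 follow \cite{Sc,JMR}. The cancellation for Alfv\'en waves is the one exploited by Bardos, Sulem and Sulem \cite{BSS}.

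Section 2 contains the notation and a reformulation of the system. Section 3 gives energy estimates that hold for large data. Sections 4 and 5 carry out the two stages. Theorem \ref{limit} is proved in Section 6.

\section{Preliminary}

(1) We write $\|\cdot\|$ and $\ip\cdot\cdot$ for the norm and product of $L^2$. A subscript $k\ge1$ refers to $H^k$, and the subscript $-1$ to the homogeneous space $\dot H^{-1}$. We also use
\[
|f|_k=\sup_{\text{unit cubes }\mathcal C}\|f\|_{H^k(\mathcal C)},\qquad
[f]_k=\sum_{i\in\mathbb Z}\|f\|_{H^k(\R^2\times(i,i+1))},\qquad \jt=1+t .
\]
The symbol $f*h$ denotes a bilinear expression with constant coefficients. Unless otherwise stated, constants depend only on $R,\Lambda,\gamma,\mu,\lambda$, and $m$ is large in terms of these. We set
\[
w=\ep m^{1/2}=\eta m^{-1/2},\qquad\text{so that}\qquad \ep\ls m^{-1},\quad\ep\le w\le1 .
\]

The system \eqref{mhd} is locally well posed in $H^k$, $k\ge3$, when $\rho$ and $p$ are bounded below \cite{VK,Ka}. By the usual tame energy estimates, the solution continues while $\|(\rho-1,W)\|_3$ is bounded and $\rho,p$ stay away from zero. It is thus enough to prove a priori estimates. By approximation we may assume that the data are Schwartz functions.

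\smallskip
(2) We use Moser's product, commutator and composition estimates freely. On a cube or a slab, $H^k$ is an algebra for $k\ge2$, with tame bounds, and $H^2\cdot L^2\subset L^2$. Summing over cubes, we may measure either factor of a product in the norm $|\cdot|_k$. For $k\ge2$ we have, for instance,
\begin{gather*}
\|fh\|_k\ls|f|_k\|h\|_k,\qquad \|fh\|_k\ls|f|_2\|h\|_k+|h|_2\|f\|_k,\\
[fh]_k\ls\|f\|_2\|h\|_k+\|h\|_2\|f\|_k .
\end{gather*}
The embedding $\dot H^1\subset L^6$ gives $|f|_k\ls\|\nabla f\|_{k-1}$ for $f\in H^k$, and $L^{6/5}\subset\dot H^{-1}$. We need two more inequalities:
\begin{gather}
|f|_3^2\ls\|f\|_4\|\partial_3f\|_2,\label{agmon}\\
\Big|\int G\,\partial_3f\,\partial_ih\Big|\ls\|G\|_{W^{1,\infty}}\|f\|_1\|\partial_3h\|+\|\partial_3G\|_{L^\infty}\|f\|\,\|\partial_ih\| .\label{swap}
\end{gather}
In \eqref{agmon} the derivatives containing $\partial_3$ are trivial. For the others, take the Fourier transform in $(x_1,x_2)$ and use $\sup_{x_3}|\hat f|^2\le2\int|\hat f||\partial_3\hat f|\,dx_3$. The integral in \eqref{swap} equals $\int\partial_i(Gf)\partial_3h-\int(\partial_3G)f\partial_ih$.

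\smallskip
(3) We introduce the unknowns
\[
\sigma=p^{1/\gamma},\quad r=\frac\rho\sigma,\quad z=\frac H\sigma-me,\quad Q=q+\eta b_3+\frac\ep2|b|^2,\quad Y=(Q,z),\quad U=(Q,u,z).
\]
Here $r$ is a function of the entropy, and $Q$ is the fluctuation of the total pressure. Put
\[
c_0=\gamma+\eta^2,\qquad M=\operatorname{diag}(1,1,\gamma/c_0),\qquad\nabla'=M\nabla,
\]
and form $\dv'$, $\cu'$, $\Delta'$ with $\nabla'$ in place of $\nabla$.

Let $\Phi_j$ denote any smooth function of $Y$ that vanishes to order $j$ at $0$, with derivatives bounded on bounded sets uniformly in $\ep$ and $m$. Up to quadratic terms with a factor $\ep$, we have $Q=q+\eta b_3$ and $z=b-\gamma^{-1}\eta qe$. So $(q,b)\mapsto Y$ is invertible on bounded sets for large $m$, and
\begin{equation}\label{bz}
b=Mz+c_0^{-1}\eta Qe+\ep\Phi_2,\qquad\sigma^{-1}=1+\ep\Phi_1 .
\end{equation}
With $g=\vartheta(\gamma-1)\ep^2\Psi:\nabla u/(\gamma p)$ and $F=\nabla Q-\eta\partial_3b$, the system \eqref{mhd} gives
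\begin{gather*}
D_t\sigma+\sigma\dv u=g\sigma,\qquad \rho D_tu+\ep^{-1}F=\cA u+\dv(b\otimes b),\\
D_tQ+\ep^{-1}(\gamma p+\ep^2|H|^2)\dv u=\ep H\cdot(H\cdot\nabla)u+\vartheta(\gamma-1)\ep\,\Psi:\nabla u .
\end{gather*}
Here $\gamma p+\ep^2|H|^2=c_0+\ep\Phi_1$ and $\ep H\otimes H=\ep^{-1}\eta^2e\otimes e+\Phi_1$. Dividing the momentum equation by $\sigma$, we arrive at
\begin{equation}\label{sys}
\begin{aligned}
&D_tQ+\ep^{-1}c_0\dv'u=N_1,\\
&r\partial_tu+\ep^{-1}\nabla'Q=mM\partial_3z+\cA u+N_2,\\
&D_tz=m\partial_3u+z\cdot\nabla u+N_3,\qquad D_tr=-gr,
\end{aligned}
\end{equation}
where
\begin{equation}\label{N}
\begin{gathered}
N_1=\Phi_1\nabla u+\ep\nabla u*\nabla u,\qquad N_3=-g(me+z)=\ep\Phi_0\nabla u*\nabla u,\\
N_2=\nabla\Phi_2+\Phi_1(F+\ep\nabla^2u+\ep\nabla\Phi_2)-ru\cdot\nabla u .
\end{gathered}
\end{equation}
We shall also use the equations in the form
\begin{equation}\label{sysb}
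r\partial_tu+\ep^{-1}F=\cA u+\tilde N_2,\qquad\partial_tb=m(\partial_3u-e\dv u)+\cu(u\times b),
\end{equation}
where $\tilde N_2$ has the same structure as $N_2$. Since $\dv b=0$, the fields $\nabla Q$ and $\partial_3b$ are orthogonal in every Sobolev space.

\smallskip
(4) We label the particles along the initial field lines. Let $z_0=z|_{t=0}$, and define $X_0(y)$ by
\[
\partial_3X_0=\frac{me+z_0}{m+z_{0,3}}\circ X_0,\qquad X_0(y_1,y_2,0)=(y_1,y_2,0).
\]
The third component of $X_0$ is $y_3$. The derivatives of $z_0$ up to order five are $O((1+|x|)^{-3})$, so Gronwall's lemma gives $\|X_0-\mathrm{id}\|_{W^{5,\infty}}\ls m^{-1}$. Let $X(t)=\cX(t)\circ X_0$. The equation for $z$ yields
\begin{equation}\label{frozen}
\partial_3X=\ell\,(e+z/m)\circ X,\qquad \ell=\frac m{m+z_{0,3}\circ X_0}\exp\int_0^tg\circ X\,d\tau .
\end{equation}

Fix a small absolute constant $c_*>0$. If $|\nabla X-I|_3\le c_*$, then $X$ is bi-Lipschitz. By the chain rule and (2), composition with $X$ then preserves the norms $\|f\|_k$, $|f|_k$, $\|\nabla f\|_{k-1}$, $|\nabla f|_{k-1}$ for $k\le4$, up to constants. At order five the only new term is $(\nabla f\circ X)\nabla^5X$. Hence
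\begin{equation}\label{comp}
\begin{aligned}
\|\nabla(f\circ X)\|_4&\ls\|\nabla f\|_4+\|\nabla f\|_{L^\infty}\|\nabla^5(X-X_0)\|,\\
\|\nabla f\|_4&\ls\|\nabla(f\circ X)\|_4+\|\nabla f\|_{L^\infty}\|\nabla^5(X-X_0)\| .
\end{aligned}
\end{equation}

\smallskip
(5) The data are bounded in $H^7\cap\dot H^{-1}$ and $d_j\ge\mu|\xi|^2/2$. Therefore
\begin{equation}\label{lin}
\|W^0(t)\|_4\ls\jt^{-1/2},\qquad\|\nabla W^0(t)\|_3\ls\jt^{-1}.
\end{equation}
Fix $K$ so that $\|W^0(t)\|_4\le K-1$ for all $t$ and all data in \eqref{data}. We always work on an interval $[0,T_*]$ on which
\begin{equation}\label{H}
\|W\|_3\le K,\qquad|\nabla X-I|_3\le c_*,\qquad m\int_0^t[g\circ X]_5\,d\tau\le1 .
\end{equation}
Integrating the equation for $r$ along particle paths gives $\|r-1\|_4\ls m^{-1}$. In particular $\|\rho-1\|_3\ls m^{-1}$ and $\rho,p\ge1/2$. Define
\begin{gather*}
E=\|U\|_3^2,\qquad E_-=\|U\|_{-1}^2+E,\\
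D=\|\nabla u\|_3^2+\|\nabla Q\|_2^2+\|\partial_3b\|_2^2,\qquad a=|Y|_3+D^{1/2}.
\end{gather*}
Since $z$ is a smooth function of $(Q,b)$, it follows from \eqref{N} and (2) that
\begin{equation}\label{Nest}
\begin{gathered}
\|\partial_3z\|_2\ls\|(\nabla Q,\partial_3b)\|_2,\qquad\|\partial_tr\|_3\ls m^{-1}D^{1/2},\\
\|(N_1,N_3,z\cdot\nabla u)\|_3\ls\min(a,E^{1/2})D^{1/2},\qquad\|N\|_2+\|N\|_{-1}\ls aE^{1/2}.
\end{gathered}
\end{equation}
Here $N$ is any of $N_1$, $N_2$, $\tilde N_2$, $N_3$, $z\cdot\nabla u$, $u\cdot\nabla Y$, $u\partial_tr$ and $\cu(u\times b)$. For the negative norm we write $u\cdot\nabla Y=\dv(uY)-Y\dv u$, and estimate the terms that are not derivatives by $L^3\cdot L^2\subset L^{6/5}$.

\section{Uniform estimates}

In this section we assume \eqref{H}, but no smallness of $W$. Let $L=\dv'r^{-1}\nabla'$. For $k=2j+1\in\{-1,3,5\}$ define
\begin{gather*}
\cP v=\big(L^j\dv'v,\ \Delta'^j\cu'(rv)\big),\qquad\cR=\nabla'L^j,\\
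\cH_k=\|\cP u\|^2+c_0^{-1}\|r^{-1/2}\cR Q\|^2+\|\cR_0M^{1/2}z\|^2,
\end{gather*}
where $\cP_0$ and $\cR_0$ are the same operators for $r\equiv1$. Note that $\ip{\cP_0v}{\cP_0v'}$ and $\ip{\cR_0v}{\cR_0v'}$ both equal $\ip{(-\Delta')^kv}{v'}$.

We differentiate $\frac12\cH_k$ using \eqref{sys}. The terms with $\ep^{-1}$ are $\mp\ep^{-1}\ip{L^j\dv'u}{L^{j+1}Q}$, and they cancel. The terms with $m\partial_3$ cancel once $\cP$ and $\cP r^{-1}$ are replaced by $\cP_0$. With $f=mM\partial_3z+\cA u+N_2$ we obtain
\begin{equation}\label{Hk}
\tfrac12\cH_k'+c\|\nabla^{k+1}u\|^2\le I_1+I_2+I_3+I_4,
\end{equation}
where
\begin{align*}
I_1&=\ip{\cP u}{(\cP r^{-1}-\cP_0)f}+\ip{(\cP-\cP_0)u}{\cP_0f},\qquad I_2=\ip{\cP_0u}{\cP_0N_2},\\
I_3&=c_0^{-1}\ip{r^{-1}\cR Q}{\cR(N_1-u\cdot\nabla Q)}+\ip{\cR_0Mz}{\cR_0(z\cdot\nabla u+N_3-u\cdot\nabla z)},
\end{align*}
and $I_4$ collects the terms in which $\partial_t$ falls on $r$. For $k=0$ and $k=6$ we use instead
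\[
\cH_k=c_0^{-1}\|\nabla^kQ\|^2+\|r^{1/2}\nabla^ku\|^2+\|\nabla^kM^{1/2}z\|^2 .
\]

\begin{lem}\label{L1}
There is a functional $\mathcal E$, comparable to $E$, such that $\mathcal E'+cD\le Ca^2E$.
\end{lem}

\begin{proof}
The $L^2$ estimate for \eqref{sys}, together with \eqref{Nest}, gives
\begin{equation}\label{H0}
\tfrac12\cH_0'+\mu\|\nabla u\|^2\ls aE^{1/2}D^{1/2}.
\end{equation}
Take $k=3$ in \eqref{Hk}. From $\|r-1\|_4\ls m^{-1}$ we have
\[
\|(\cP-\cP_0)u\|_1\ls m^{-1}\|\nabla u\|_3,\qquad\|(\cP r^{-1}-\cP_0)f\|_{H^{-1}}\ls m^{-1}\|f\|_2 .
\]
Thus $I_1+I_2\ls\|\nabla u\|_3(\|\partial_3z\|_2+m^{-1}\|\nabla u\|_3+aE^{1/2})$. In $I_3$ we commute $u\cdot\nabla$ with $\cR$ and $\cR_0$ and integrate by parts. The transport terms are then bounded by $\|\nabla u\|_3(\|\nabla Q\|_2^2+|z|_3\|z\|_3)$. By \eqref{Nest}, $I_3+I_4\ls aE^{1/2}D^{1/2}$. Consequently
\begin{equation}\label{H3}
\cH_3'+c\|\nabla^4u\|^2\ls\|(\nabla Q,\partial_3b)\|_2^2+\|\nabla u\|_2^2+aE^{1/2}D^{1/2}.
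\end{equation}

Next let $J=\ip{ru}{\ep\nabla Q-m^{-1}\partial_3b}_2$, so that $|J|\ls m^{-1}E$. We compute $\partial_t(ru)$ from \eqref{sysb} and use the orthogonality of $\nabla Q$ and $\partial_3b$. When $\partial_t$ falls on the second factor, we move one derivative to $ru$ and use $\|(\ep\partial_tQ,m^{-1}\partial_tb)\|_2\ls\|\nabla u\|_2+aE^{1/2}$. This gives
\begin{equation}\label{J}
J'+\|\nabla Q\|_2^2+\|\partial_3b\|_2^2\ls\|\nabla u\|_2^2+m^{-1}D+aE^{1/2}D^{1/2}.
\end{equation}
Set $\mathcal E=\cH_3+K_1J+K_2\cH_0$. Choose $K_1$ large, then $K_2$ large, then $m$ large. Since $\|\nabla u\|_2$ interpolates between $\|\nabla u\|$ and $\|\nabla^4u\|$, the lemma follows from \eqref{H0}--\eqref{J} and Young's inequality.
\end{proof}

\begin{lem}\label{Lneg}
For $0\le t_0\le t\le T_*$,
\begin{multline*}
E_-(t)+\int_{t_0}^t\|(Q,u)\|^2d\tau\ls E_-(t_0)+E(t)\\
+\int_{t_0}^t\big(aE^{1/2}E_-^{1/2}+(EE_-)^{1/4}D^{1/2}+E^{3/4}D^{1/4}\big)d\tau .
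\end{multline*}
\end{lem}

\begin{proof}
Take $k=-1$. The operator $L$ is an isomorphism from $\dot H^1$ to $\dot H^{-1}$. Since $\|\nabla r\|_{L^3}$ is small, $\|\nabla^2L^{-1}h\|\ls\|h\|$. Moreover
\[
L^{-1}\dv'v=\Delta'^{-1}\dv'\big(v+(1-r^{-1})\nabla'L^{-1}\dv'v\big).
\]
So each of $(\cP-\cP_0)v$ and $(\cP r^{-1}-\cP_0)v$ is a Fourier multiplier of degree $-1$ applied to a function $\tilde v$ with
\[
\|\tilde v\|_{L^1\cap L^2}\ls m^{-1}\|v\|,\qquad\|\tilde v\|_{L^{6/5}}\ls m^{-1}\|v\|^{1/2}\|\nabla v\|^{1/2}.
\]
In particular $\cH_{-1}+E$ is comparable to $E_-$.

For the first term of $I_1$ we use the $L^1$ bound, the inequality $\int|\xi|^{-1}|\hat h|\ls\|h\|^{1/2}\|\nabla h\|^{1/2}$, and $\|\nabla\cP u\|\ls\|u\|$. For the second term we use the $L^{6/5}$ bound. Thus
\[
I_1\ls(EE_-)^{1/4}m^{-1}\|f\|+\|u\|^{1/2}\|\nabla u\|^{1/2}m^{-1}\|f\|_{-1}.
\]
Here $m^{-1}\|f\|\ls D^{1/2}+aE^{1/2}$ and $m^{-1}\|f\|_{-1}\ls E^{1/2}+aE^{1/2}$. By \eqref{Nest}, $I_2+I_3\ls aE^{1/2}E_-^{1/2}$. The formula $\partial_tL^{-1}=-L^{-1}\dv'(\partial_tr^{-1})\nabla'L^{-1}$ gives
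\[
I_4\ls\|\partial_tr\|_{L^3\cap L^\infty}\|(Q,u)\|E_-^{1/2}\ls aE^{1/2}E_-^{1/2}.
\]
Integrating \eqref{Hk} proves the lemma except for the integral of $\|Q\|^2$. For that term, \eqref{sysb} and \eqref{Nest} give
\[
\frac d{dt}\,\ep\ip{ru}{\nabla Q}_{-1}+\|Q\|^2\ls\|u\|^2+E^{1/2}D^{1/2}+aE,
\]
and $|\ip{ru}{\nabla Q}_{-1}|\ls E_-$.
\end{proof}

\begin{lem}\label{Lhigh}
For each $T>0$, if $m$ is large in terms of $T$, then
\[
\|U(t)\|_5^2+\int_0^t\|\nabla u\|_5^2\,d\tau\le Ce^{CT}\qquad\text{for }t\le\min(T,T_*).
\]
\end{lem}

\begin{proof}
Let $h=m\|r-1\|_6$ and $\Gamma=\|U\|_5^2+w^4\|U\|_6^2+h^2$. We argue as long as $\Gamma\le m$. Then $\|r-1\|_6\le m^{-1/2}$, and $\Gamma$ is comparable to $\cH_0+\cH_5+w^4\cH_6+h^2$. Moser's estimates and \eqref{H} give, for $k=5,6$,
\[
\|N_2\|_{k-1}\ls\|U\|_k+\ep\|\nabla u\|_k,\qquad\|(N_1,N_3,z\cdot\nabla u)\|_k\ls\|U\|_k+\|\nabla u\|_k .
\]

Take $k=5$ in \eqref{Hk}. Now
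\begin{gather*}
\|(\cP-\cP_0)u\|_1\ls m^{-1}(\|\nabla u\|_5+h),\qquad\|(\cP r^{-1}-\cP_0)f\|_{H^{-1}}\ls m^{-1}\|f\|_4,\\
\|\partial_tr\|_5\ls m^{-1}(\|\nabla u\|_5+\Gamma^{1/2}).
\end{gather*}
The transport terms are $O(\|U\|_5^2)$, and $I_4\ls\|\partial_tr\|_5\|U\|_5^2$. Hence
\[
\cH_5'+c\|\nabla^6u\|^2\ls(\|\nabla u\|_5+\Gamma^{1/2})(\Gamma^{1/2}+m^{-1}\|\nabla u\|_5).
\]

Next apply $\nabla^6$ to \eqref{sys}. The singular terms cancel in $\cH_6'$. The commutator with $r$ satisfies
\[
\|[\nabla^6,r]\partial_tu\|\ls m^{-1}h\,(\ep^{-1}\|U\|_6+\|\nabla^7u\|).
\]
Since $w^2m^{-1}\ep^{-1}h=\ep h\ls1$, we get
\[
w^4\cH_6'+cw^4\|\nabla^7u\|^2\ls\Gamma+\Gamma^{1/2}\|\nabla^6u\| .
\]
Finally $mg=w^2\Phi_0\nabla u*\nabla u$, so the equation for $r$ gives
\[
(h^2)'\ls h\big(\Gamma^{1/2}+\|\nabla u\|_5+w^2\|\nabla^7u\|\big).
\]
We add these inequalities to \eqref{H0} and absorb the highest derivatives of $u$. Gronwall's lemma gives $\Gamma+\int_0^t\|\nabla u\|_5^2\le Ce^{Ct}$. For large $m$ this improves the assumption $\Gamma\le m$.
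\end{proof}

\section{Strong field limit on bounded time intervals}

\begin{prop}\label{P1}
Let $T>0$ and $0<\iota\le c_*/2$. If $m$ is large in terms of $T$ and $\iota$, the solution exists on $[0,T]$, satisfies \eqref{H} there, and
\begin{equation}\label{st1}
\sup_{t\le T}\big(\|W-W^0\|_4+\|X-X_0\|_5\big)+m\int_0^T[g\circ X]_5\,d\tau\le\iota .
\end{equation}
\end{prop}

\begin{proof}
Consider any sequence of problems with $m\to\infty$. For each of them, let $T_*\le T$ be the largest time up to which \eqref{st1} holds. On $[0,T_*]$ we have \eqref{H}, and Lemma \ref{Lhigh} applies. It suffices to show that, along a subsequence, the left side of \eqref{st1} with $T_*$ in place of $T$ tends to zero. In this proof constants may depend on $T$. By the weight in \eqref{data}, we may assume that $W_0$ converges in $H^3$. We may also assume that $\eta\to\eta_\infty\in[0,\Lambda]$.

Put $A=\operatorname{diag}(\gamma^{-1},rI,I)$ and $\mathbb AW=(0,\cA u,0)$. Dividing the momentum equation by $\sigma$, we find
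\begin{equation}\label{Weq}
A\partial_tW+\mathbb LW=\mathbb AW+\mathbb B(W,W)+O_{L^2}(m^{-1}).
\end{equation}
Here $\mathbb B$ is the symmetric bilinear operator defined by
\[
\mathbb B(W,W)=\begin{pmatrix}
-\gamma^{-1}u\cdot\nabla q-q\dv u\\
-u\cdot\nabla u+b\cdot\nabla b-\frac12\nabla|b|^2+\gamma^{-1}q\,(\nabla q+\eta\nabla b_3-\eta\partial_3b)\\
\cu(u\times b)
\end{pmatrix}.
\]

\emph{Step 1. The waves.} The amplitudes satisfy
\begin{gather*}
(\ep\omega_j)^2u_j=\eta^2\xi_3^2Mu_j+c_0(M\xi\cdot u_j)M\xi,\\
q_j=\frac{\gamma\,\xi\cdot u_j}{\ep\omega_j},\qquad b_j=\frac m{\omega_j}\big((\xi\cdot u_j)e-\xi_3u_j\big).
\end{gather*}
On $\mathcal O=\{\xi_3\ne0,\ e\times\xi\ne0\}$ the six frequencies are distinct and analytic when $\eta>0$. Indeed, the left side of \eqref{disp} is positive at $\omega=0$ and negative at $\omega=m\xi_3$. The Alfv\'en velocity is parallel to $e\times\xi$, and the other velocities lie in the span of $e$ and $\xi$.

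Let $\Omega_j=\ep^{-1}$ for fast waves and $\Omega_j=m$ otherwise. Label the slow waves by the sign of $\omega/\xi_3$. Then $\omega_j/\Omega_j$ and $\Pi_j$ extend smoothly to $(\xi,\eta)\in\mathcal O\times[0,\Lambda]$, and $\omega_j/\Omega_j$ does not vanish there. To see this, note that the two roots $(\ep\omega)^2$ of \eqref{disp} stay distinct at $\eta=0$, that their product is $\gamma\eta^2|\xi|^2\xi_3^2$, and that $\xi\cdot u_j=O(\eta^2)$ for slow waves.

The Alfv\'en waves satisfy
\begin{equation}\label{els}
\omega_j/m=\pm\xi_3,\qquad q_j=0,\qquad\xi\cdot u_j=0,\qquad b_j=\mp u_j .
\end{equation}
At $\eta=0$ the slow waves also satisfy \eqref{els}, and the fast waves have $\ep\omega_j=\pm\sqrt\gamma|\xi|$.

\emph{Step 2. Resonances.} For a triple $(j,k,l)$ let $\Omega=\max(\Omega_j,\Omega_k,\Omega_l)$ and
\[
\phi(\xi,\xi')=\omega_j(\xi+\xi')-\omega_k(\xi)-\omega_l(\xi').
\]
We claim that either $\lim\phi/\Omega\ne0$ almost everywhere, or the symbol of $\Pi_jA_0^{-1}\mathbb B(\Pi_k\,\cdot,\Pi_l\,\cdot)$ tends to zero almost everywhere.

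Suppose the first alternative fails. We show that the three limiting waves satisfy \eqref{els} with the same sign. If $\eta_\infty=0$, this is read off from the explicit limits in Step 1. If $\eta_\infty>0$, the limit of $\phi/m$ vanishes on an open set, by analyticity. Differentiating in $\xi$ and $\xi'$ shows that the three frequencies are locally linear, with the same gradient. A linear form cannot solve \eqref{disp} on an open set, since $|\xi|^2$ does not divide the fourth power of a nonzero linear form. So all three are Alfv\'en waves of the same sign.

Now if $q=0$, $\dv u=0$ and $b=\mp u$, then $\mathbb B(W,W)=(0,-\frac12\nabla|u|^2,0)$. This is orthogonal to every wave with $\xi\cdot u_j=0$, which proves the claim.

The same alternative holds for the linear terms $\Pi_j\mathbb A\Pi_k$, $j\ne k$, with $\phi=\omega_j-\omega_k$. Here the first alternative can fail only for an Alfv\'en wave and a slow wave. For such a pair $\Pi_j\mathbb A\Pi_k=0$, because $e\times\xi$ is an eigenvector of the symbol of $\cA$.

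\emph{Step 3. An approximate solution.} Fix $\theta\in(0,1)$. Choose real data within $\theta$ of $\lim W_0$ in $H^3$, with solenoidal magnetic part and Fourier transform in $C_c^\infty(\mathcal O)$. Let $W^\sharp$ be given by \eqref{W0} for these data. It solves
\[
\partial_tW^\sharp+A_0^{-1}\big(\mathbb LW^\sharp-\mathbb AW^\sharp-\mathbb B(W^\sharp,W^\sharp)\big)=-G,
\]
where
\[
G=\sum_{j\ne k}\Pi_j\mathbb A\Pi_kW^\sharp+\sum_{j,k,l}\Pi_jA_0^{-1}\mathbb B(\Pi_kW^\sharp,\Pi_lW^\sharp).
\]
Each bilinear term of $G$ has the form
\[
\iint e^{ix\cdot(\xi+\xi')-it(\omega_k(\xi)+\omega_l(\xi'))}\beta(t,\xi,\xi')\,d\xi\,d\xi'.
\]
Here $\beta$ lies in the range of $\Pi_j(\xi+\xi')$, and $\beta$, $\partial_t\beta$ are bounded and supported in a fixed compact set.

Under the second alternative of Step 2, this term tends to zero in $L^2$. Under the first, we choose $\theta'>0$ so small that the set $\{|\phi|<\theta'\Omega\}$ contributes at most $\theta$ in $L^2$ for large $m$. On the complement we define a corrector by replacing $\beta$ with $\beta/(i\phi)$. The linear terms are treated in the same way.

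Let $W^c$ be the real part of the sum of the correctors. With constants depending on $\theta$, we have $\|W^c\|_3=O(m^{-1})$. We also have $\|\partial_tW^c\|=O(1)$, because $|\omega_k|+|\omega_l|=O(\Omega)$ on the support. By construction,
\[
\|(\partial_t+A_0^{-1}\mathbb L)W^c-G\|\le C\theta+o(1).
\]

It remains to replace $A_0$ by $A$. The term $(r-1)\partial_tu^c$ is $O(m^{-1})$ in $L^2$. Since $u$ and $\ep^{-2}g$ are bounded, the equation for $r$ gives
\[
|r-1|\le Cm^{-1}(1+|x|)^{-3}+C\ep^2 .
\]
The function $\omega_j/\Omega_j$ is homogeneous of degree one and nonzero, so its gradient does not vanish. Two integrations by parts in $\xi$ therefore give
\[
\|(1+|x|)^{-2}\partial_t\Pi_jW^\sharp\|\le C_\theta\,\Omega_j(1+\Omega_jt)^{-2}.
\]
Also $\|\partial_tW^\sharp\|=O(\ep^{-1})$. Hence $(r-1)\partial_tu^\sharp=O(m^{-1})$ in $L^1(0,T_*;L^2)$. Thus $W^1=W^\sharp+W^c$ solves \eqref{Weq} with an error at most $C\theta+o(1)$ in $L^1(0,T_*;L^2)$.

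\emph{Step 4. Comparison.} Let $V=W-W^1$. For large $m$, both $W$ and $W^1$ are bounded in $H^3$ independently of $\theta$. The operator $\mathbb L$ is skew-adjoint. We integrate by parts in the transport terms, and in the momentum equation we move derivatives onto $u-u^1$. This gives
\[
|\ip{\mathbb B(W,W)-\mathbb B(W^1,W^1)}V|\ls\|V\|\big(\|V\|+\|\nabla(u-u^1)\|\big).
\]
The viscosity absorbs the last factor, and $\partial_tr$ is bounded. By Gronwall's lemma, $\sup_t\|V\|\le C\theta+o(1)$. The same bound holds for $W^0-W^\sharp$. As $\theta$ is arbitrary, $W-W^0\to0$ in $L^\infty(0,T_*;L^2)$. Interpolation with Lemma \ref{Lhigh} gives convergence in $H^4$.

Let $\varphi$ solve $D_t\varphi=u$, $\varphi(0)=0$, so that $\varphi\circ\cX=\cX-\mathrm{id}$. The function $\varphi^\sharp=\int_0^tu^\sharp d\tau$ is $O(m^{-1})$ in $H^1$, and
\[
D_t(\varphi-\varphi^\sharp)=u-u^\sharp-u\cdot\nabla\varphi^\sharp .
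\]
Hence $\cX-\mathrm{id}\to0$ in $L^2$. It is bounded in $H^6$, because $u$ is bounded in $L^2_tH^6$. So $\|X-X_0\|_5\to0$. Finally, \eqref{comp} and Lemma \ref{Lhigh} give $m\int_0^{T_*}[g\circ X]_5\,d\tau\le Cw^2\to0$.
\end{proof}

\section{Uniform estimates for large time}

We first construct the displacement. With $\ell$ from \eqref{frozen}, set
\[
n=\partial_3X_0-\ell e,\qquad\kappa=m^{-1}\jt^{-1/2},\qquad
\zeta=(\partial_3+\kappa)^{-1}n=\int_0^\infty e^{-\kappa s}n(t,y-se)\,ds .
\]
Define $\psi$ and $S$ by
\[
\psi\circ X=X-X_0+\zeta,\qquad S\circ X=\partial_t\zeta .
\]
The primitive of $n$ need not vanish at both ends of a field line, and $\kappa$ cuts it off. By \eqref{frozen}, $\partial_3(\psi\circ X)=m^{-1}\ell\,z\circ X-\kappa\zeta$. Hence
\begin{equation}\label{psi}
D_t\psi=u+S,\qquad m\partial_3\psi=z+\Theta,\qquad\Theta=-z\cdot\nabla\psi-(m\kappa\zeta/\ell)\circ X^{-1}.
\end{equation}

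Viscous heating changes $n$, and controlling it requires five derivatives of $\nabla u$. We estimate these with a weight:
\[
E_*=E+w^4\|\nabla^5U\|^2,\qquad D_*=D+w^4\|\nabla^6u\|^2+\|F\|_3^2+w^2\|F\|_4^2 .
\]
By interpolation, $w\|U\|_4\ls E_*^{1/2}$ and $w\|\nabla u\|_4\ls D_*^{1/2}$.

\begin{prop}\label{P2}
Let $\delta>0$ be sufficiently small and put $T=\delta^{-8}$. Let $m\ge T$ be large in terms of $\delta$. Then the solution is global, \eqref{H} holds for all times, and for $t\ge T$,
\begin{gather}
\jt E+E_-+\|\nabla\psi\|_4^2+\int_T^t\big(\langle\tau\rangle D+\|z\|_4^2\big)d\tau\le\delta^2\jt^{1/2},\label{B1}\\
E_*+\int_T^tD_*\,d\tau\le\delta^2\jt^{1/4}.\label{B2}
\end{gather}
\end{prop}

The proof is a continuity argument, in which all constants are independent of $\delta$.

We begin with bounds on $\zeta$. We have $n(0)=m^{-1}\ell(0)\,z_0\circ X_0$ and $\partial_tn=-(g\circ X)\ell e$. So \eqref{H} gives $[n]_5+\int_0^t[\partial_tn]_5\,d\tau\ls m^{-1}$. Young's inequality for sums over slabs gives
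\[
\kappa^{1/2}\|(\partial_3+\kappa)^{-j}f\|_5+|(\partial_3+\kappa)^{-j}f|_5\ls\kappa^{1-j}[f]_5,\qquad j=1,2 .
\]
Put $\nu=m^{1/2}([\partial_tn]_5+\jt^{-1}[n]_5)$. Since $|\kappa'|\le\kappa/\jt$, we obtain
\begin{equation}\label{zeta}
\begin{gathered}
\|\zeta\|_5\ls m^{-1/2}\jt^{1/4},\qquad|\zeta|_5\ls m^{-1},\\
\|\partial_t\zeta\|_5\ls\jt^{1/4}\nu,\qquad|\partial_t\zeta|_5\ls\nu,\qquad\int_{t/2}^t\nu\,d\tau\ls m^{-1/2}\le\delta^4 .
\end{gathered}
\end{equation}

Apply Proposition \ref{P1} with $\iota=1/T$. By \eqref{lin} and \eqref{bz}, $E+a\ls\jt^{-1}$ on $[0,T]$. Lemma \ref{Lneg} then gives $\sup_{[0,T]}E_-\ls1+\sup_{[0,T]}E_-^{1/2}$, so $E_-(T)\ls1$. Using also \eqref{comp}, \eqref{zeta} and Lemma \ref{Lhigh}, we find for large $m$ that
\begin{equation}\label{start}
\big(\jt E+E_-+\|\nabla\psi\|_4^2\big)\big|_{t=T}\ls1=\delta^4T^{1/2},\qquad E_*(T)\ls\delta^4 .
\end{equation}
So \eqref{H}, \eqref{B1} and \eqref{B2} hold strictly at $t=T$. We assume them on $[T,T_*]$ and improve them.

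Write $f\preceq A\jt^{-\alpha}$ if the integral of $f^2$ over $[t,2t]\cap[T,T_*]$ is $O(A^2\jt^{1-2\alpha})$ for all $t\ge T$. The assumptions and \eqref{agmon} give
\begin{equation}\label{rates}
\begin{gathered}
E^{1/2}\le\delta\jt^{-1/4},\qquad E_*^{1/2}\le\delta\jt^{1/8},\qquad E_-^{1/2}+\|\nabla\psi\|_4\ls\delta\jt^{1/4},\\
D^{1/2}\preceq\delta\jt^{-3/4},\quad D_*^{1/2}\preceq\delta\jt^{-3/8},\quad\|z\|_4\preceq\delta\jt^{-1/4},\quad\bar a\preceq\delta\jt^{-1/2},
\end{gathered}
\end{equation}
where $\bar a=a+\delta\jt^{-1/2}$. The last bound uses $a^2\ls\|z\|_4D^{1/2}+D$.

All time integrals below are evaluated by the following rule. If $f_i\preceq A_i\jt^{-\alpha_i}$ and $s=\beta+1-\alpha_1-\alpha_2\ne0$, then summation over dyadic intervals gives
\[
\int_T^t\langle\tau\rangle^\beta f_1f_2\,d\tau\ls A_1A_2\jt^{\max(s,0)}.
\]
Note also that $\jt^{1/4}\le\delta^2\jt^{1/2}$ for $t\ge T$. Lemmas \ref{L1} and \ref{Lneg} now yield
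\begin{equation}\label{low}
E+\int_T^tD\,d\tau\ls\delta^4,\qquad E_-+\int_T^t\|(Q,u)\|^2d\tau\ls\delta^3\jt^{1/2}.
\end{equation}

\begin{lem}\label{Lgeo}
On $[T,T_*]$ we have
\begin{gather*}
|\nabla\psi|_3+|\nabla X-I|_3\ls\delta m^{-1/2},\qquad m\int_T^t[g\circ X]_5\,d\tau\ls\delta^2,\\
\|m\partial_3\nabla\psi\|_{L^\infty}\ls\bar a,\quad\|\Theta\|_4\preceq\delta^2\jt^{-1/4},\quad\|\nabla S\|_{L^\infty}\ls\nu,\quad\|\nabla S\|_4\ls\jt^{1/4}\nu .
\end{gather*}
\end{lem}

\begin{proof}
By \eqref{zeta}, the last term of $\Theta$ is $O(m^{-1/2}\jt^{-1/4})$ in $\|\cdot\|_4$ and $O(m^{-1}\jt^{-1/2})$ in $|\cdot|_4$. Hence \eqref{agmon} and \eqref{psi} give
\[
|\nabla\psi|_3^2\ls\|\nabla\psi\|_4\|\partial_3\psi\|_3\ls\delta\jt^{1/4}\cdot m^{-1}\delta\jt^{-1/4}(1+|\nabla\psi|_3).
\]
This proves the bound on $\nabla\psi$. The bound on $\nabla X-I$ follows from $X=X_0+\psi\circ X-\zeta$. Next, $|m\partial_3\psi|_3\ls\bar a$ by \eqref{psi}, and
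\[
\|z\cdot\nabla\psi\|_4\ls\delta\|z\|_4+a\|\nabla\psi\|_4\preceq\delta^2\jt^{-1/4}.
\]

Apply \eqref{comp} to $\psi$ and absorb the term containing $\|\nabla\psi\|_{L^\infty}$. This gives $\|\nabla^5(X-X_0)\|\ls\delta\jt^{1/4}$. The bounds on $S$ now follow from \eqref{comp} and \eqref{zeta}.

Finally, $mg$ is a sum of terms $w^2f_1f_2$ with $f_i=\Phi_0\nabla u$. By \eqref{comp},
\[
\|f_i\circ X\|_2\ls D^{1/2},\qquad w^2\|f_i\circ X\|_5\ls D_*^{1/2}+\delta\jt^{1/4}D^{1/2}.
\]
So $m[g\circ X]_5\ls D^{1/2}D_*^{1/2}+\delta\jt^{1/4}D$. By \eqref{rates} its integral is $O(\delta^2)$.
\end{proof}

We now introduce the moving frame. Let $P=I-\nabla\psi$, where $\nabla\psi$ and $\nabla u$ denote Jacobian matrices. By \eqref{psi},
\begin{equation}\label{Peq}
D_tP=-P\nabla u-\nabla S .
\end{equation}
For fields $V,V'$ of $5$-linear forms with values in $\R^3$, define
\begin{gather*}
\ip V{V'}_\psi=\sum_{i_1,\dots,i_5}\int V(P^{-1}e_{i_1},\dots,P^{-1}e_{i_5})\cdot V'(P^{-1}e_{i_1},\dots,P^{-1}e_{i_5})\det P\,dx,\\
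\mathfrak DV(v_1,\dots,v_5)=(D_tV)(v_1,\dots,v_5)+\sum_{i=1}^5V(v_1,\dots,(\nabla u)v_i,\dots,v_5).
\end{gather*}
This product is equivalent to that of $L^2$. Its coefficients are smooth functions of $\nabla\psi$, and they are Euclidean when $\nabla\psi=0$. By \eqref{Peq}, $D_tP^{-1}=(\nabla u)P^{-1}+O(\nu)$ and $D_t\det P=-\det P\dv u+O(\nu)$. Therefore
\begin{equation}\label{frame}
\frac d{dt}\ip V{V'}_\psi=\ip{\mathfrak DV}{V'}_\psi+\ip V{\mathfrak DV'}_\psi+O(\nu\|V\|\,\|V'\|).
\end{equation}
For a vector field $f$, Leibniz's rule gives
\begin{equation}\label{lie}
\mathfrak D\nabla^5f=\nabla^5D_tf-(\nabla f)\nabla^5u+\sum_{j=2}^4\nabla^ju*\nabla^{6-j}f .
\end{equation}
The point of the construction is that no term $\nabla u*\nabla^5f$ appears.

\begin{lem}\label{Ltop}
On $[T,T_*]$ we have $E_*+\int_T^tD_*\,d\tau\ls\delta^3\jt^{1/4}$.
\end{lem}

\begin{proof}
Let $Z=\delta D_*^{1/2}+\bar aE_*^{1/2}$. We may replace $r\partial_tu$ by $\partial_tu$ in \eqref{sys} and \eqref{sysb}, at the cost of the additional source
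\[
N_4=(r^{-1}-1)(\cA u-\ep^{-1}F+\tilde N_2).
\]
We have $\|r-1\|_4\ls m^{-1}$ and $w^2/(\ep m)=m^{-1/2}w$. Together with Moser's estimates, this gives
\begin{equation}\label{Ntop}
\begin{gathered}
w^2\|(N_2,\tilde N_2,N_4)\|_4+w^2\|N_1\|_5\ls Z,\\
w^2\|N_3\|_5\ls aD_*^{1/2}+a^2E_*^{1/2},\qquad\eta w\|\partial_3z\|_4\ls D_*^{1/2}+aE_*^{1/2}.
\end{gathered}
\end{equation}
Let $V=P\nabla^5z$ and
\[
\cH_*=c_0^{-1}\|\nabla^5Q\|^2+\|\nabla^5u\|^2+\ip{MV}V_\psi .
\]
By \eqref{Peq}, the factor $P$ cancels the term $(\nabla u)\nabla^5z$ that comes from $z\cdot\nabla u$. Thus \eqref{lie} gives
\[
\mathfrak DV=mP\partial_3\nabla^5u+P\Big(\nabla^5N_3+\sum_{j=2}^6\nabla^ju*\nabla^{6-j}z\Big)-(\nabla S)\nabla^5z .
\]
After multiplication by $w^2$, the terms with $j\ge3$ are $O(aD_*^{1/2})$ in $L^2$. The term with $j=2$ is $O(D^{1/2}\|z\|_4)$.

In $\frac12\cH_*'$ the terms with $\ep^{-1}$ cancel. The terms with $m$ leave
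\[
m\int G(\nabla\psi)\,\partial_3\nabla^5u*\nabla^5z,
\]
with $G$ smooth and $G(0)=0$. By \eqref{swap} and Lemma \ref{Lgeo}, this integral multiplied by $w^4$ is at most a constant times
\[
w^2\|\nabla^5u\|_1\big(\delta m^{1/2}w^2\|\partial_3z\|_4+\bar a\,w^2\|\nabla^5z\|\big)\ls ZD_*^{1/2}.
\]
Here we used $m^{1/2}w=\eta$ and \eqref{Ntop}. The sources in the equations for $u$ and $Q$, and the transport of $Q$, also contribute $O(ZD_*^{1/2})$ to $w^4\cH_*'$, since $w^2\|(\nabla^6u,\nabla^5Q)\|\ls D_*^{1/2}$. Hence
\begin{equation}\label{top1}
w^4\cH_*'+\mu w^4\|\nabla^6u\|^2\ls ZD_*^{1/2}+(\bar a^2+\nu)E_*+D^{1/2}\|z\|_4E_*^{1/2}.
\end{equation}

To recover $F$, use the product $\ip\cdot\cdot_w=\ip\cdot\cdot_3+w^2\ip\cdot\cdot_4$ and put $J_*=\ep\ip uF_w$. Then $|J_*|\ls m^{-1/2}E_*$. By \eqref{sysb}, \eqref{Nest}, \eqref{Ntop} and interpolation,
\[
\|\ep\partial_tu+F\|_w\ls Z,\qquad\|\ep\partial_t(Q,b)\|_w\ls\|\nabla u\|_w+Z .
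\]
For the second bound we also used $\ep\|(u\cdot\nabla Q,\cu(u\times b))\|_w\ls aE_*^{1/2}$. After one integration by parts,
\[
J_*'+\tfrac12\|F\|_w^2\ls\|\nabla u\|_w^2+Z^2\ls D+w^4\|\nabla^6u\|^2+Z^2 .
\]
Add a small multiple of this to \eqref{top1}, absorb $\delta D_*$, and integrate. With \eqref{start} and \eqref{low} we obtain
\[
E_*+\int_T^tD_*\,d\tau\ls\delta^4+\int_T^t\big((\bar a^2+\nu)E_*+D^{1/2}\|z\|_4E_*^{1/2}\big)d\tau\ls\delta^3\jt^{1/4}.\qedhere
\]
\end{proof}

The last lemma gives time-integrated control of $z$ itself, which the energy inequalities do not provide.

\begin{lem}\label{Lpsi}
On $[T,T_*]$ we have $\|\nabla\psi\|_4^2+\int_T^t\|z\|_4^2\,d\tau\ls\delta^3\jt^{1/2}$.
\end{lem}

\begin{proof}
\emph{Step 1. A formula for the velocity.} The solution of the Stokes system $-\cA u+\nabla'\pi=f$, $\dv'u=h$ is $u=\cK f+\cK_1h$. Here $\cK$ and $\cK_1$ are Fourier multipliers of degrees $-2$ and $-1$, with bounds uniform in $\eta\le\Lambda$. Apply this to \eqref{sys} with $\pi=Q/\ep$. We obtain
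\begin{equation}\label{stokes}
u+\partial_t\chi=m\partial_3v+N_5,\qquad v=\cK Mz,\qquad\chi=\cK(ru)+c_0^{-1}\ep\cK_1Q,
\end{equation}
where $N_5=\cK(N_2+u\partial_tr)+c_0^{-1}\ep\cK_1(N_1-u\cdot\nabla Q)$.

Put $B=\|z\|_4+E^{1/2}+D_*^{1/2}$, so that $B\preceq\delta\jt^{-1/4}$. We have $\|Y\|_4+\|F\|_3+\ep\|\nabla(Q,u)\|_4\ls B$. Therefore \eqref{N} and \eqref{Nest} give
\begin{equation}\label{chi}
\begin{gathered}
\|\nabla N_5\|_4\ls aB,\qquad\|\nabla\chi\|_4^2\ls E_-+E_*\ls\delta^3\jt^{1/2},\\
\|\nabla^2\chi\|\ls\|u\|+\|\nabla Q\|,\qquad\|\nabla^5\chi\|_1\ls D_*^{1/2}.
\end{gathered}
\end{equation}

\emph{Step 2. Coercivity.} Let $n_1,n_2$ be an orthonormal basis of $(M\xi)^\perp$ with $n_1$ parallel to $e\times\xi$. The vector $n_1$ is an eigenvector of $M$ and of the symbol of $\cA$. Hence
\[
\cK(\xi)=\sum_{i=1}^2\frac{n_i\otimes n_i}{\mu|\xi|^2+(\mu+\lambda)(\xi\cdot n_i)^2},
\]
and the restriction of $|\xi|^2\cK M$ to $(M\xi)^\perp$ is diagonal in this basis, with entries bounded below. So for every $\hat z\in\mathbb C^3$,
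\[
\operatorname{Re}\big(|\xi|^2\cK M\hat z\cdot\overline{\hat z}\big)\ge c|\hat z|^2-C|\xi|^{-2}|M\xi\cdot\hat z|^2 .
\]
By \eqref{bz} and $\dv b=0$, we have $\dv'z=-\dv(c_0^{-1}\eta Qe+\ep\Phi_2)$. Using $m\partial_3\psi=z+\Theta$, we conclude that
\begin{equation}\label{coer}
\begin{aligned}
\sum_{k=1,5}\ip{\nabla^k\psi}{m\partial_3\nabla^kv}&=-\sum_{k=1,5}\ip{\nabla^{k-1}(z+\Theta)}{-\Delta\cK M\nabla^{k-1}z}\\
&\le-c\|z\|_4^2+C\big(\|Q\|^2+D_*+\|\Theta\|_4^2\big).
\end{aligned}
\end{equation}

\emph{Step 3. The functionals.} Let
\[
\mathcal F_1=\tfrac12\|\nabla\psi\|^2+\ip{\nabla\psi}{\nabla\chi},\qquad
\mathcal F_5=\tfrac12\ip{\nabla^5\psi}{\nabla^5\psi}_\psi+\ip{\nabla^5\psi}{P\nabla^5\chi}_\psi .
\]
Call a term \emph{admissible} if it is bounded by a constant times
\[
\delta\jt^{1/4}\big(\bar aB+\delta D^{1/2}+\jt^{1/4}\nu\big)+\|(Q,u)\|^2+D_*+\|\Theta\|_4^2+\delta\|z\|_4^2 .
\]
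By \eqref{zeta}, \eqref{rates}, \eqref{low} and Lemma \ref{Lgeo}, the integral over $[T,t]$ of an admissible term is $O(\delta^3\jt^{1/2})$.

We have $D_t\nabla\psi=\nabla u+\nabla S-\nabla\psi\nabla u$. Hence
\begin{align*}
\mathcal F_1'={}&\ip{\nabla\psi}{\nabla(u+\partial_t\chi)}+\ip{\nabla u}{\nabla\chi}+\ip{\nabla S-\nabla\psi\nabla u}{\nabla\psi+\nabla\chi}\\
&+\ip{\nabla\psi}{u\cdot\nabla\nabla\chi}+\ip{(\dv u)\nabla\psi}{\tfrac12\nabla\psi+\nabla\chi}.
\end{align*}
The second term is at most $\|u\|\,\|\Delta\chi\|$. In the last three we use $\|\nabla\psi\|_{L^\infty}+\|\nabla^2\chi\|\ls\delta$ and $\|u\|_{L^\infty}\ls D^{1/2}$. So these four terms are admissible. By \eqref{stokes} and \eqref{chi}, $\mathcal F_1'$ equals $\ip{\nabla\psi}{m\partial_3\nabla v}$ up to admissible terms.

For $\mathcal F_5$, the formulas \eqref{Peq} and \eqref{lie} give
\begin{align*}
\mathfrak D\nabla^5\psi&=P\nabla^5u+O_{L^2}\big(\|\nabla^2u\|_2|\nabla^2\psi|_2+\jt^{1/4}\nu\big),\\
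\mathfrak D(P\nabla^5\chi)&=P\nabla^5\partial_t\chi+O_{L^2}\big(D^{1/2}\|\nabla^5\chi\|_1+\nu\|\nabla^5\chi\|\big).
\end{align*}
One integration by parts shows that $|\ip{P\nabla^5u}{P\nabla^5\chi}_\psi|\ls\|\nabla^4u\|\,\|\nabla^5\chi\|_1\ls D_*$. So by \eqref{frame} and \eqref{stokes}, up to admissible terms $\mathcal F_5'$ equals
\[
\ip{\nabla^5\psi}{mP\partial_3\nabla^5v}_\psi=\ip{\nabla^5\psi}{m\partial_3\nabla^5v}+m\int G(\nabla\psi)\,\partial_3\nabla^5v*\nabla^5\psi,
\]
where $G$ is smooth and $G(0)=0$. By \eqref{swap} and Lemma \ref{Lgeo}, the last term is bounded by a constant times
\[
\delta\|z\|_4\|z+\Theta\|_4+\bar a\|z\|_3\|\nabla^5\psi\|,
\]
and this is admissible.

With \eqref{coer}, we have shown that $(\mathcal F_1+\mathcal F_5)'+c\|z\|_4^2$ is bounded above by admissible terms. Moreover $\mathcal F_1+\mathcal F_5\ge c\|\nabla\psi\|_4^2-C\|\nabla\chi\|_4^2$. We integrate and use \eqref{start} and \eqref{chi}.
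\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
Since $E\ls\|(Q,u)\|^2+D+\|z\|_4^2$, Lemma \ref{Lpsi} and \eqref{low} give $\int_T^tE\,d\tau\ls\delta^3\jt^{1/2}$. Multiply the inequality of Lemma \ref{L1} by $\jt$ and integrate:
\[
\jt E+\int_T^t\langle\tau\rangle D\,d\tau\ls\langle T\rangle E(T)+\int_T^t\big(E+\langle\tau\rangle a^2E\big)d\tau\ls\delta^3\jt^{1/2}.
\]
Together with \eqref{low} and Lemmas \ref{Ltop} and \ref{Lpsi}, this proves \eqref{B1} and \eqref{B2} with $C\delta^3$ in place of $\delta^2$. The three inequalities in \eqref{H} hold strictly, by $\|W\|_3\ls\delta$, Lemma \ref{Lgeo} and \eqref{st1}. For small $\delta$, the continuity argument and the continuation criterion of Section 2 complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\delta$ as in Proposition \ref{P2}, and then $m_0$. The solution is global. The bounds \eqref{decay} follow from \eqref{H} and Lemma \ref{Lhigh} on $[0,T]$, and from \eqref{B1}, summed over dyadic intervals, for $t\ge T$.

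For any $T'$, \eqref{decay} and \eqref{lin} give $\sup_{t\ge T'}\|W-W^0\|_3\ls\langle T'\rangle^{-1/4}$. On $[0,T']$ the difference tends to zero by Proposition \ref{P1}. Likewise, $\nabla X\to I$ uniformly on $[0,T]$ by Proposition \ref{P1}, and on $[T,\infty)$ by Lemma \ref{Lgeo}. Since $\cX=X\circ X_0^{-1}$, this proves \eqref{strong}.
\end{proof}

\section{Incompressible limit}

We use the local energy decay theorem of M\'etivier and Schochet \cite{MS}, in the form given in \cite{Al} and \cite[Lemma 4.2]{JJL}.

\begin{lem}\label{LMS}
Let $Q^\ep$ be bounded in $C([0,T];H^2)$, and suppose that
\[
\ep^2\partial_t(\alpha^\ep\partial_tQ^\ep)-\dv(\beta^\ep\nabla Q^\ep)\to0\quad\text{in }L^2((0,T)\times\R^3).
\]
Assume that $\alpha^\ep,\beta^\ep$ are bounded below by a positive constant, are bounded in $C([0,T];H^3)$ up to additive constants, and converge in $C([0,T];H^3_{\rm loc})$. Assume that each of the two limits $f$ satisfies $|f-\underline f|\le C|x|^{-1-s}$ and $|\nabla f|\le C|x|^{-2-s}$ for some constants $\underline f,s>0$. Then $Q^\ep\to0$ in $L^2(0,T;L^2_{\rm loc})$.
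\end{lem}

\begin{proof}[Proof of Theorem \ref{limit}]
Now $m$ is fixed and $\eta\to0$. Constants may depend on $m$, and we omit the superscript $\ep$. Let $T>0$ be arbitrary. By Theorem \ref{main} and Section 2, $U$ is bounded in $L^\infty_tH^3$, $r-1$ in $L^\infty_tH^4$, and $\partial_t(r,b)$ in $L^\infty_tH^2$. Along a subsequence,
\[
r\to\bar\rho\ \text{ in }C([0,T];H^3_{\rm loc}),\qquad H\to\bar H\ \text{ in }C([0,T];H^2_{\rm loc}),
\]
and $u\rightharpoonup v$ weakly-$*$ in $L^\infty_tH^3$. Since $g=O(\ep^2)$, the limit $\bar\rho$ is transported by the bounded Lipschitz field $v$. Hence $|\bar\rho-1|+|\nabla\bar\rho|\le C_T(1+|x|)^{-3}$ on $[0,T]$.

Write the acoustic equations as
\[
\ep\partial_tQ+c_0\dv u=\ep f_1,\qquad\ep r\partial_tu+\nabla Q=\ep f_2,
\]
with $f_1=m\eta\partial_3u_3+N_1-u\cdot\nabla Q$ and $f_2=m\partial_3b+\cA u+\tilde N_2$. The functions $f_1$, $f_2$ and $\ep\partial_tU$ are bounded in $L^\infty_tH^1$. So $\ep\partial_tf_1$ is bounded in $L^\infty_tL^2$, and
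\[
\ep^2\partial_t^2Q-c_0\dv(r^{-1}\nabla Q)=\ep\big(\ep\partial_tf_1-c_0\dv(r^{-1}f_2)\big)=O_{L^2}(\ep).
\]
Lemma \ref{LMS} gives $Q\to0$, and hence $q\to0$, in $L^2(0,T;L^2_{\rm loc})$. For $\varphi\in C_c^\infty(\R^3)$, an integration by parts in time gives
\[
c_0\int_0^T\!\!\int\varphi^2(\dv u)^2=\int_0^T\!\!\int\varphi^2Q\,\ep\partial_t\dv u+O(\ep)\to0 .
\]

Next, $\partial_t\cu(ru)=\cu(f_2+u\partial_tr)$ is bounded in $L^\infty_tL^2$. So $\cu(ru)\to\cu(\bar\rho v)$ in $C([0,T];L^2_{\rm loc})$. A field $h\in L^2$ is determined by $\dv h$ and $\cu(\bar\rho h)$. Indeed, if both vanish, then $\bar\rho h$ is a gradient and $\int\bar\rho|h|^2=0$. Consequently, along a further subsequence and for almost every $t$, the only weak limit point of $u(t)$ in $H^3$ is $v(t)$. Rellich's theorem and dominated convergence give $u\to v$ in $L^2(0,T;L^2_{\rm loc})$. The bound in $L^2(0,T;H^4)$ improves this to $L^2(0,T;H^3_{\rm loc})$.

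Since $\rho-r=O(\ep)$, we can pass to the limit in \eqref{mhd}, testing the momentum equation with solenoidal fields. We obtain \eqref{inc}. The initial velocity is identified by the convergence of $\cu(ru)$ at $t=0$.

A solution of \eqref{inc} in the stated class has $\partial_tv\in L^\infty_tH^1$. The $L^2$ estimate for the difference of two such solutions therefore closes by Gronwall's lemma. So the limit is unique, and the whole family converges on every $[0,T]$. Finally, \eqref{decay} and $\dot H^1\subset L^6$ give
\[
\|u\|_{L^2(T,\infty;H^3(B))}+\|b\|_{L^\infty(T,\infty;H^2)}\le C_B\langle T\rangle^{-1/4},
\]
uniformly in $\ep$, and the same bound holds for the limit. Letting $T\to\infty$ completes the proof.
\end{proof}

\end{document}
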